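\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assume}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\sen}{\mathsf s}
\newcommand{\rec}{\mathsf r}

\title{Which Auctions Are Incentive Compatible in the Auto-bidding World?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An auction is auto-bidding incentive compatible (AIC) if no advertiser gains by misreporting its budget or its target cost-per-acquisition to its auto-bidder. Alimohammadi, Mehta and Perlroth showed that the first and second price auctions are not AIC, and stated the same conclusion for every truthful, scale-invariant and symmetric auction. That general statement is false, and we replace it by a characterization.

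Call an auction \emph{dominant} if an advertiser's cost never falls when its bid rises by some factor and every rival bid moves by less than that factor. Every truthful, scale-invariant, symmetric and non-degenerate auction that is not dominant can be manipulated, in a market whose equilibrium is unique both before and after the deviation. Conversely, suppose that the auction is dominant and that raising a bid never helps a rival. Then truthful reporting is optimal, whether the advertiser expects the best or the worst equilibrium. If the values carry an arbitrarily small log-normal noise, the equilibrium is unique and the auction is AIC.

It follows that in an AIC auction the higher of two bids $b>b'$ wins with probability at most $1-\frac38\sqrt{b'/b}$, and for budgets this is attained. For the first and second price auctions, three advertisers suffice for an arbitrarily small misreport to multiply an advertiser's value by an arbitrarily large factor.
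\end{abstract}

\section{Introduction}

In auto-bidding, an advertiser reports a constraint to an automated agent, and the agent bids for it in a large number of auctions. The usual constraints are a budget and a target cost-per-acquisition (tCPA). When one report changes, all the agents adjust their bids. Hence an auction that is truthful on each query may still reward a false report.

\citet{AMP} formalized this as a two-stage game and called an auction \emph{auto-bidding incentive compatible} (AIC) if truthful reports are optimal in every equilibrium. Their main result is that the first price auction (FPA) and the second price auction (SPA) are not AIC. Their Theorem~5.8 extends the conclusion to all truthful auctions that are scale-invariant, symmetric and always allocate.

Two questions remain. The first is whether the failure is only a matter of equilibrium selection. The definition compares the worst equilibrium under the true report with the best equilibrium under a false one. \citet{LZ} showed that, for two tCPA advertisers who bid uniformly in SPA, the gain disappears when one compares worst with worst or best with best. They left open the case of more advertisers. The second question is which auctions really fail, since Theorem~5.8 turns out to have counterexamples. We answer both questions in the continuous-query model of \citet{AMP}.

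\subsection{Main Results}

We start in Section~\ref{sec:warm} with SPA and FPA. We give a market with three advertisers in which lowering a report by a fraction $O(1/N)$ multiplies the advertiser's value by $\Omega(N)$ (Theorem~\ref{thm:spa}). The equilibrium is unique under both reports, so no selection rule helps.

Our main result, Theorem~\ref{thm:main}, treats general truthful auctions. The deciding property is a diagonal dominance condition on the auction rule. For budgets, it says that a bidder's payment does not fall when its own bid is multiplied by $\lambda>1$ and each rival bid is multiplied by a number strictly between $1/\lambda$ and $\lambda$. For tCPA, it says the same about the average cost per acquisition over two queries. Without this property, the auction can be manipulated in a market with unique equilibria. With it, truthful reporting is optimal.

Section~\ref{sec:root} derives a quantitative form. An AIC auction must let the higher of two bids lose with probability at least $\frac38\sqrt{b'/b}$, and for budgets this cannot be improved at any bid ratio (Theorem~\ref{thm:38}). The auction that allocates in proportion to $b^\alpha$ is AIC exactly when $\alpha\le1/2$ (Theorem~\ref{thm:power}), which refutes Theorem~5.8 of \citet{AMP}. Table~\ref{tab:main} collects the results.

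\begin{table}[h]
\centering
\begin{tabular}{|l|l|}\hline
Per-query auction & Incentives\\\hline\hline
SPA, FPA & Unbounded gain; three advertisers; unique equilibria\\
Truthful, not dominant & Strict gain; unique equilibria\\
Truthful, dominant, competitive & RAIC and OAIC; AIC in noisy markets\\
Proportional to $b^\alpha$ & AIC if and only if $\alpha\le 1/2$\\\hline
\end{tabular}
\caption{Main results. The terms are defined in Sections~\ref{sec:model} and~\ref{sec:char}.}\label{tab:main}
\end{table}

The results have three limits. The positive direction assumes that the auction is \emph{competitive}, meaning that raising a bid never helps a rival; the negative direction does not. The number of advertisers in the general negative result depends on the auction. Finally, for FPA we consider threshold equilibria, as \citet{AMP} do.

\subsection{Related Work}

The auto-bidding problem and the optimality of uniform bidding in truthful auctions are due to \citet{ABM}. Our model, the notion of AIC, and the correspondence between FPA and SPA come from \citet{AMP}. The risk-averse and optimistic variants of AIC come from \citet{LZ}, who work with finitely many queries. They also prove that SPA satisfies both variants for any number of tCPA advertisers if non-uniform equilibria, which use infinite bids, are admitted. We study uniform equilibria.

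Other manipulations of SPA are known. \citet{CKSS} give an example in which a quasi-linear bidder gains much by slightly misreporting its values. \citet{LT} show that lowering a target can help an advertiser when equilibria are selected by a transition process. Positive results are known for FPA restricted to uniform bidding \citep{AMP,LSW}, which builds on the pacing equilibria of \citet{FPPE}. There the restriction is binding, whereas in our setting uniform bids are optimal among all bids. \citet{FLS} study the welfare of the game in which budgets are chosen strategically. \citet{Mehta} introduced randomized truthful auctions to improve auto-bidding welfare, and quasi-proportional allocation rules were studied by \citet{MMN}.

Two of our tools have familiar origins. Arguing from the coordinate that moves most is the classical use of a dominant diagonal \citep{McK}. Using advertisers as circuit components appears in the hardness proofs of \citet{CKK} and \citet{LT}, and in the simulation results of \citet{AGPS}. Those constructions are for SPA. Ours must work for an arbitrary auction rule and must keep the equilibrium unique.

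\section{Warm Up: An Unbounded Gain with Three Advertisers}\label{sec:warm}

The example shows the idea behind the general construction. Advertiser~1 lowers its bids. This saves money for advertiser~2, whose bids rise sharply. Advertiser~2 sets the prices of advertiser~3, who must then give up many queries to advertiser~1.

Each auto-bidder bids $\mu_av_a(q)$ on query $q$, for some multiplier $\mu_a>0$. We use two facts from Lemma~\ref{lem:tight} below. In an equilibrium of SPA, each advertiser either has a tight constraint or wins almost every query that it values. Conversely, if all constraints are tight and the multipliers exceed the targets, the profile is an equilibrium.

\begin{theorem}\label{thm:spa}
For all large $N$, in both the budget setting and the tCPA setting, there is a market with three advertisers with the following properties under SPA. There is exactly one equilibrium when all reports are truthful, and exactly one when advertiser~1 divides its constraint by $1+\frac1{2N}$. The second gives advertiser~1 more than $N/42$ times the value of the first. The same holds for threshold equilibria of FPA.
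\end{theorem}

\begin{proof}
Let $L_2=N+3$ and $L_3=N(N-1)+3$. The queries form three disjoint intervals with Lebesgue measure, and the values are as follows.
\begin{center}
\begin{tabular}{c|ccc}
 & $Q_2=[0,L_2]$ & $Q_3=[0,L_3]$ & $Q_4=[0,1]$\\\hline
Advertiser 1 & $1$ & $1$ & $0$\\
Advertiser 2 & $\varphi(q)$ & $0$ & $N$\\
Advertiser 3 & $0$ & $\varphi(q)$ & $4N\varphi(L_3)(1+q)$
\end{tabular}
\end{center}
In the budget setting, let $c=2$, and let $\varphi(q)=q/(2e)$ for $q\le2$ and $\varphi(q)=e^{q-3}$ for $q\ge2$. In the tCPA setting, let $c=1/4$ and $\varphi(q)=(q/3)^3$. In both cases $\varphi(2)>1/4$, $\varphi(3)=1$, and $1/\varphi(3-t)\ge e^t$ for $t\le1$. Ties have measure zero.

The true constraint of advertiser~1 is $c$. It reports $c/z$, where $z=1+\tau/N$ and $\tau\in\{0,1/2\}$. For now, advertisers 2 and 3 have budgets $B=(B_2,B_3)$ in a small closed ball around $B^0=(N,N^2)$.

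For $j\in\{2,3\}$, advertiser~1 wins an initial interval $[0,q_j]$ of $Q_j$ with $q_j>0$. We have $\mu_j\varphi(q_j)\le\mu_1$, with equality if $q_j<L_j$. On $Q_j$, advertiser $j$ pays $\mu_1(L_j-q_j)$ and advertiser~1 pays $\mu_j\Phi(q_j)$, where $\Phi(q)=\int_0^q\varphi$. In the budget setting $\Phi\le\varphi$, with equality on $[2,\infty)$. In the tCPA setting $\Phi(q)=q\varphi(q)/4$. Hence the cost $C_1$ of advertiser~1, meaning its spend or its spend per unit of value, satisfies
\begin{equation}\label{eq:C1}
C_1\le c\mu_1,\qquad\text{with equality if } 2\le q_j<L_j\text{ for }j=2,3.
\end{equation}

Consider any feasible profile in which each advertiser is tight or wins everything it values. Since $q_j>0$, advertisers 2 and 3 are tight. If advertiser~1 is tight, then \eqref{eq:C1} and the budget of advertiser~2 give
\begin{equation}\label{eq:star}
\mu_1\ge 1/z,\qquad q_2\ge L_2-B_2z>2,\qquad \mu_2<4\mu_1 .
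\end{equation}

We first show that $\mu_2<8$. Advertiser~1 spends at most $L_2+L_3=N^2+6$. So if $q_2\ge N/2$, then $\mu_2\le(N^2+6)/\Phi(N/2)\le1$. If $q_2<N/2$, then advertiser~1 is tight and $\mu_1\le B_2/(L_2-q_2)<2$, so \eqref{eq:star} gives $\mu_2<8$.

Thus advertiser~3 spends less than $8N<B_3$ on $Q_4$, and it must win part of $Q_3$. Consequently advertiser~1 is tight and \eqref{eq:star} holds. Also $\mu_3\ge\mu_1/\varphi(L_3)$, so advertiser~3 wins all of $Q_4$. Put $t=3-q_2\in[-N,1]$. The two budget equations become
\begin{equation}\label{eq:q3}
\mu_1(N+t)=B_2,\qquad q_3=L_3-\frac{B_3}{B_2}(N+t)+\frac N{\varphi(3-t)} .
\end{equation}
In particular $q_2<L_2$. At $B=B^0$ we get $q_3=3+N\bigl(1/\varphi(3-t)-1-t\bigr)\ge3$, so $q_3>2$ throughout a small ball. Equality therefore holds in \eqref{eq:C1}, and $\mu_1=1/z$. Now \eqref{eq:q3} determines the profile $\mu(B)$, which is smooth in $B$. Conversely, this profile has $2<q_j<L_j$ and makes all constraints tight, so it is an equilibrium.

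At $B=B^0$ we have $t=\tau$, and advertiser~1 obtains
\[
q_2+q_3=6-\tau+N\bigl(1/\varphi(3-\tau)-1-\tau\bigr).
\]
This equals $6$ for $\tau=0$, and exceeds $N(e^{1/2}-3/2)>N/7$ for $\tau=1/2$. The budget setting is done.

In the tCPA setting, we still have to turn $j=2,3$ into tCPA advertisers. Give $j$ a small target $\delta$ and uncontested queries of total value $B^0_j/\delta$. Its constraint then bounds its spend by $B_j^0+\delta V_j^\circ$, where $V_j^\circ$ is its value from the three intervals. As $V^\circ_j$ is bounded, these numbers lie in our ball when $\delta$ is small. By the analysis above, the equilibria are exactly the profiles $\mu(B)$ with $B=B^0+\delta V^\circ(\mu(B))$. For small $\delta$, the right side is a contraction of the ball. Its unique fixed point tends to $B^0$ as $\delta\to0$, so the strict inequality between the two values persists.

In a \emph{threshold profile} of FPA, advertiser $a$ bids $\min\{\mu_av_a,\max_{j\ne a}\mu_jv_j\}$, and ties go to the larger $\mu_av_a$. Allocations and payments are those of SPA. The highest rival bid is at most $\mu_av_a$ where $a$ wins and at least $\mu_av_a$ where it loses. So the bids of $a$ maximize $\mu_a\cdot\text{value}-\text{spend}$, and the proof of Lemma~\ref{lem:tight} applies. The two facts we used therefore hold for FPA too.
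\end{proof}

\section{Model}\label{sec:model}

\subsection*{Auctions}

Advertisers with zero bids do not take part in a query. For each number $k\ge1$ of positive bids $b$, the auction specifies measurable winning probabilities $x_a(b)$, with $\sum_ax_a\le1$, and expected payments $p_a(b)$.

\begin{assume}\label{ass}
The auction has the following properties.
\begin{enumerate}
\item It is truthful \citep{Myerson}: $x_a$ is non-decreasing in $b_a$, and
\[
p_a(b)=b_ax_a(b)-S_a(b),\qquad S_a(b)=\int_0^{b_a}x_a(t,b_{-a})\,dt.
\]
\item It is scale-invariant, so $x(\lambda b)=x(b)$ for $\lambda>0$, and it is symmetric in the bidders.
\item It is non-degenerate: a lone bidder wins, and $g(r)=x_1(r,1)$ is not constant.
\end{enumerate}
\end{assume}

Unlike \citet{AMP}, we do not require the auction always to allocate. The auction is \emph{competitive} if $x_a$ is non-increasing in each rival's positive bid. For two bids this follows from Assumption~\ref{ass}. The auction is \emph{analytic} if $x$ and $p$ are real-analytic on $(0,\infty)^k$ for every $k$.

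\subsection*{Markets and auto-bidders}

A \emph{market} consists of $n$ advertisers, a finite atomless measure space of queries, and integrable values $v_a(q)\ge0$. Write $u_a=\log\mu_a$, and let $e^uv$ be the coordinatewise product. Under uniform bidding, the value and the spend of advertiser $a$ are
\[
V_a(u)=\int v_a\,x_a(e^uv)\,dq,\qquad P_a(u)=\int p_a(e^uv)\,dq .
\]
Both are non-decreasing in $u_a$, and truthfulness gives
\begin{equation}\label{eq:myerson}
P_a(u)=e^{u_a}V_a(u)-\int_{-\infty}^{u_a}e^tV_a(t,u_{-a})\,dt .
\end{equation}
In particular $0\le P_a\le e^{u_a}V_a$. When $V_a$ is continuously differentiable, $\partial_aP_a=e^{u_a}\partial_aV_a$.

The reported constraint is $P_a\le B_a+T_aV_a$. In the \emph{budget setting}, $T_a=0<B_a$, and we define the \emph{cost} $C_a=P_a$. In the \emph{tCPA setting}, $B_a=0<T_a$, and we define $C_a=P_a/V_a$. An \emph{equilibrium} is a profile $u\in\R^n$ at which each advertiser's bids maximize its value among all bids, uniform or not, that satisfy its reported constraint.

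\begin{lemma}\label{lem:tight}
If the constraint of $a$ is tight at $u$ and $e^{u_a}>T_a$, then $a$ is best responding. If the constraint is slack and $a$ is best responding, then raising $u_a$ changes neither $V_a$ nor $P_a$.
\end{lemma}

\begin{proof}
By truthfulness, the uniform bids maximize $\mu_aV-P$. If the constraint is tight, any feasible alternative $(V',P')$ satisfies
\[
(\mu_a-T_a)V'\le\mu_aV'-P'+B_a\le\mu_aV_a-P_a+B_a=(\mu_a-T_a)V_a .
\]
Suppose the constraint is slack and some higher multiplier raises $V_a$. Using that multiplier on a small set of queries raises the value and keeps the constraint, so $a$ is not best responding. If no higher multiplier raises $V_a$, then none changes $P_a$, by \eqref{eq:myerson}.
\end{proof}

A market is \emph{regular} if every $P_a$ and $V_a$ is continuous and $P_a>0$ everywhere. Then $0<P_a<e^{u_a}V_a$, so a tight constraint implies $e^{u_a}>T_a$.

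For $\sigma>0$, the \emph{$\sigma$-noisy version} of a market multiplies each value by an independent factor $\xi_a=\exp(\sigma Z_a-\sigma^2/2)$, with $Z_a$ standard normal. The noise is part of the query. A \emph{noisy market} is a regular market obtained in this way for some $\sigma>0$. In such a market $V_a$ and $e^{-u_a}P_a$ are Gaussian convolutions of bounded functions, so they are real-analytic.

\subsection*{Incentive compatibility}

An advertiser's payoff is its value if its true constraint holds, and $-\infty$ otherwise. Fix a market, and compare the equilibrium payoffs of an advertiser under its true report with those under another report, keeping the other reports fixed.

\begin{definition}[\citealp{AMP,LZ}]
The auction is \emph{AIC} in the market if the worst truthful payoff is always at least the best payoff after a deviation. It is \emph{risk-averse AIC (RAIC)} if the inequality holds between the two worst payoffs, and \emph{optimistic AIC (OAIC)} if it holds between the two best payoffs.
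\end{definition}

We call an auction \emph{manipulable} if there is a regular market in which a true report and a lower report each lead to exactly one equilibrium, and the lower report gives a strictly higher payoff. A manipulable auction violates all three notions.

\section{Dominant Auctions}\label{sec:char}

A vector $d$ of changes in the log-bids is \emph{led by $a$} if $d_a>0$ and $|d_j|<d_a$ for all $j\ne a$.

\begin{definition}\label{def:dom}
The auction is \emph{payment-dominant} if, for every number of bids and every $d$ led by $a$,
\begin{equation}\label{eq:pd}
p_a(e^db)\ge p_a(b)\qquad\text{for almost every }b .
\end{equation}
It is \emph{CPA-dominant} if, for any two numbers of bids and all $d^1,d^2$ led by $a$ with $d^1_a=d^2_a$,
\begin{equation}\label{eq:cd}
\frac{\sum_{i=1}^2p_a(e^{d^i}b^i)}{\sum_{i=1}^2b^i_a\,x_a(e^{d^i}b^i)}\ \ge\ \frac{\sum_{i=1}^2p_a(b^i)}{\sum_{i=1}^2b^i_a\,x_a(b^i)}\qquad\text{for almost every }(b^1,b^2),
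\end{equation}
read with the denominators cleared. \emph{Dominant} means payment-dominant in the budget setting and CPA-dominant in the tCPA setting.
\end{definition}

For a smooth auction, \eqref{eq:pd} says that $b_a\,\partial p_a/\partial b_a\ge\sum_{j\ne a}|b_j\,\partial p_a/\partial b_j|$.

\begin{theorem}\label{thm:main}
Fix either setting and an auction satisfying Assumption~\ref{ass}.
\begin{enumerate}
\item[(a)] If the auction is not dominant, it is manipulable. The market can be taken $\sigma$-noisy for any sufficiently small $\sigma>0$.
\item[(b)] If the auction is dominant and competitive, then in every regular market equilibria exist for all reports, and the auction is RAIC and OAIC. If moreover the market is noisy or the auction is analytic, the equilibrium is unique and the auction is AIC.
\end{enumerate}
\end{theorem}

\begin{corollary}
For a competitive auction satisfying Assumption~\ref{ass}, the following are equivalent: it is dominant; it is not manipulable; it is RAIC in all regular markets; it is OAIC in all regular markets; it is AIC in all noisy markets. For an analytic auction, they are also equivalent to being AIC in all regular markets.
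\end{corollary}

We prove part (b) here and part (a) in Section~\ref{sec:neg}.

\subsection{Proof of Theorem~\ref{thm:main}(b)}

Step 1 passes from single queries to markets. Step 2 shows that when one report changes, there is a new equilibrium in which that advertiser's multiplier moves the most. Step 3 deduces the incentive properties and uniqueness.

\subsection*{Step 1: From queries to markets}

\begin{lemma}\label{lem:agg}
Let the auction be dominant and competitive. Then the inequality of Definition~\ref{def:dom} holds at every bid profile. In any market with $P_a$ and $V_a$ continuous,
\begin{equation}\label{eq:agg}
C_a(u+d)\ge C_a(u)\qquad\text{whenever }d_a=\|d\|_\infty
\end{equation}
and both sides are defined.
\end{lemma}

\begin{proof}
The function $S_a$ is homogeneous of degree one, continuous and non-decreasing in $b_a$, and non-increasing in the other bids. If $\|\epsilon\|_\infty\le\eta$, then $S_a(e^\epsilon b)$ lies between $e^{\eta}S_a(e^{-2\eta}b_a,b_{-a})$ and $e^{-\eta}S_a(e^{2\eta}b_a,b_{-a})$. So $S_a$ is continuous.

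Suppose \eqref{eq:pd} fails at one profile $b$, for some $d$ led by $a$. Let $\mathbf 1_a$ be the $a$th unit vector. For small $\eta$, the vector $\hat d=d-6\eta\mathbf 1_a$ is still led by $a$. For $\|\epsilon\|_\infty<\eta$, put $\hat b=e^{3\eta\mathbf 1_a+\epsilon}b$. Competitiveness and scale invariance give
\[
x_a(\hat b)\ge x_a(b),\qquad x_a(e^{\hat d}\hat b)\le x_a(e^db).
\]
Since $p_a=b_ax_a-S_a$, inequality \eqref{eq:pd} fails for $\hat d$ on this open set of profiles $\hat b$ when $\eta$ is small. This is a contradiction.

A failure of \eqref{eq:cd} has positive denominators $V'$ on the left and $V$ on the right. It reads $e^{d^1_a}-S'/V'<1-S/V$, where $S'$ and $S$ are the sums of the values of $S_a$ after and before the move. Perturb both profiles as above. Up to $o(1)$, the quantity $V$ does not fall, $V'$ does not rise, and $S,S'$ do not change. Also $V'\ge V$ by competitiveness. So again the failure persists on an open set.

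For \eqref{eq:agg}, continuity lets us assume that $d$ is led by $a$. For budgets, integrate \eqref{eq:pd}. For tCPA, let primes denote quantities at $u+d$, and suppose that $P_a'V_a<P_aV_a'$. Choose $\theta$ with $P_a'/P_a<\theta<V_a'/V_a$. Both coordinates of $(P_a'-\theta P_a,\ \theta V_a-V_a')$ are negative. This vector is an integral over queries. By Carath\'eodory's theorem for cones in the plane, it is a non-negative combination of the contributions of two queries. The coefficients can be absorbed into the values by scale invariance. The resulting two queries violate \eqref{eq:cd}.
\end{proof}

From now on the market is regular. We record three more facts.
\begin{itemize}
\item We have $C_a(u)\le\Gamma e^{u_a}$ for a constant $\Gamma$.
\item Adding $t$ to all coordinates of $u$ multiplies $C_a$ by $e^t$. Suppose that $d_a=t\ge0$ and that all $d_j$ lie in $[-M,t]$, where $M\ge0$. Subtracting $(t-M)/2$ from each coordinate of $d$ and applying \eqref{eq:agg} gives
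\begin{equation}\label{eq:grow}
C_a(u+d)\ge e^{(t-M)/2}\,C_a(u).
\end{equation}
\item By competitiveness and scale invariance,
\begin{equation}\label{eq:val}
V_a(u+d)\ge V_a(u)\qquad\text{whenever }d_a=\max_jd_j .
\end{equation}
\end{itemize}
By \eqref{eq:grow}, $C_a$ is unbounded in $u_a$. So, by Lemma~\ref{lem:tight}, the equilibria are exactly the profiles at which each $C_a$ equals the report of $a$.

\subsection*{Step 2: Changing one report}

We use the Poincar\'e--Miranda theorem \citep[see][]{Kulpa}. It states that a continuous map $f$ from a box in $\R^n$ to $\R^n$ has a zero if, for each $i$, we have $f_i\le0$ on the lower face and $f_i\ge0$ on the upper face in direction $i$.

\begin{lemma}\label{lem:move}
For every $u$, $a$ and $c>0$, there is $d$ such that $C_a(u+d)=c$ and $C_j(u+d)=C_j(u)$ for all $j\ne a$. One can take $d_a=\|d\|_\infty$ if $c\ge C_a(u)$, and $d_a=-\|d\|_\infty$ if $c\le C_a(u)$.
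\end{lemma}

\begin{proof}
The variables are $t\in[0,L]$ and $\theta_j\in[0,1]$ for $j\ne a$. Put $f_j=C_j(u+d)-C_j(u)$.

Suppose $c\ge C_a(u)$. Choose $M\ge0$ with $\Gamma e^{u_j-M}<C_j(u)$ for all $j$. Let
\[
d_a=t,\qquad d_j=\theta_jt-(1-\theta_j)\min\{t,M\},\qquad f_a=C_a(u+d)-c .
\]
If $\theta_j=1$, then $f_j\ge0$ by \eqref{eq:agg}. If $\theta_j=0$, then either $d_j=-\|d\|_\infty$ or $d_j=-M$, and in both cases $f_j\le0$. Finally, $f_a\le0$ at $t=0$, and \eqref{eq:grow} gives $f_a\ge0$ at $t=L$ when $L$ is large.

Suppose $c\le C_a(u)$. Let $d_a=-t$, $d_j=(2\theta_j-1)t$ and $f_a=c-C_a(u+d)$. The signs of $f_j$ follow from \eqref{eq:agg}, and those of $f_a$ from $C_a\le\Gamma e^{u_a}$. In both cases a zero of $f$ gives the required $d$.
\end{proof}

\subsection*{Step 3: Incentives and uniqueness}

Starting from any profile and applying Lemma~\ref{lem:move} once for each advertiser, we reach an equilibrium for any given reports. Constraints are tight in equilibrium, so reporting more than the true constraint has payoff $-\infty$.

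Now consider a lower report. By Lemma~\ref{lem:move} and \eqref{eq:val}, for every truthful equilibrium there is an equilibrium under the lower report with no more value. This gives RAIC. Likewise, for every equilibrium under the lower report there is a truthful equilibrium with no less value. This gives OAIC.

It remains to prove uniqueness, under which AIC and RAIC coincide. Suppose $u$ and $u+d$ are distinct equilibria for the same reports. Exchanging them if necessary, some $a$ has $d_a=\|d\|_\infty>0$. By \eqref{eq:agg}, $C_a$ equals a constant $c>0$ on the segment between them.

In a noisy market $C_a$ is analytic, so it equals $c$ on the whole line through the segment. This contradicts $C_a\le\Gamma e^{u_a}$.

Suppose instead that the auction is analytic. By Carath\'eodory's theorem, a market with finitely many value vectors has the same $P_a$ and $V_a$ at $u$ and at $u+d$. In that market $P_a$ and $V_a$ are analytic, and $V_a>0$ on the segment by \eqref{eq:val}. By Lemma~\ref{lem:agg}, we have $P_a=c$ (for budgets) or $P_a=cV_a$ (for tCPA) on the segment, and hence on the line. Let $u_a\to-\infty$ along the line, and use $P_a\le e^{u_a}V_a$. The first identity is impossible. The second forces $V_a=0$ on a half-line, and hence on the whole line, which is also impossible. \qed

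\section{Auctions That Are Not Dominant}\label{sec:neg}

This section proves Theorem~\ref{thm:main}(a). Step 1 turns a failure of dominance into an advertiser that amplifies changes in its rivals' multipliers. Step 2 builds three further components, which exist in every auction. Step 3 connects them into a limiting market in which a lower report is profitable. Step 4 shows that actual markets close to the limit have unique equilibria.

\subsection*{Step 1: An amplifying block}

The $\sigma$-noisy version of a market has the same functions $V_a,P_a$ as the market itself has under the \emph{smoothed rule}
\[
\tilde x_a(b)=\mathbb E[\xi_ax_a(\xi b)],\qquad \tilde p_a(b)=\mathbb E[p_a(\xi b)].
\]
This rule is smooth, symmetric and scale-invariant. It satisfies $0\le\tilde x_a\le1$ and the payment formula of Assumption~\ref{ass}. In logarithmic coordinates, $\tilde x_a$ is a Gaussian convolution of a function that is monotone in the own bid. So for each number of bids, either $\tilde p_a\equiv0$, or $\tilde x_a$ has a positive derivative in $b_a$ everywhere. The second case holds for two bids. We will not use the constraint $\sum_ax_a\le1$.

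A \emph{block} is a set of queries with a distinguished participant, its \emph{owner}, and some \emph{rivals}. Multiplying its measure by $w$ multiplies all its values and spends by $w$.

\begin{lemma}\label{lem:amp}
Suppose the auction is not dominant and $\sigma$ is small. Under the smoothed rule, there is a block with at most two value vectors, an owner $a$ and some number $\ell$ of rivals, such that $\partial_aV_a>0$ everywhere and
\[
0<\partial_aC_a(0)<\sum_{j\ne a}|\partial_jC_a(0)| .
\]
\end{lemma}

\begin{proof}
Inequality \eqref{eq:pd} or \eqref{eq:cd} fails on a set of positive measure. Choose a failure for which all the profiles involved, before and after the move, are Lebesgue points of $x_a$ and $p_a/b_a$. The smoothed rule converges at such points as $\sigma\to0$, so the failure persists for small $\sigma$.

Use the one or two initial profiles as value vectors, each on a set of measure one, with disjoint sets of rivals. The failure implies $P_a(0)>0$, so $\partial_aV_a>0$ everywhere. By \eqref{eq:myerson}, $\partial_aC_a>0$ everywhere. The failure also says that $C_a(d)<C_a(0)$ for some $d$ led by $a$. At some point of the segment we therefore have $d\cdot\nabla C_a<0$, and hence $\partial_aC_a<\sum_{j\ne a}|\partial_jC_a|$. Rescale the values so that this point is $0$.
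\end{proof}

Fix such a $\sigma$. For the rest of the section we use the smoothed rule and omit the tildes.

\subsection*{Step 2: Three blocks with two advertisers}

Let $G(t)=x_1(e^t,1)$, $\Delta=G(\infty)-G(-\infty)>0$, and
\[
\psi(t)=p_1(1,e^{-t})=\int_0^\infty e^{-s}G'(t-s)\,ds .
\]
Then $0<\psi\le1$, $\psi(\pm\infty)=0$, $\int\psi=\Delta$, and $\psi+\psi'=G'>0$. In particular, $\psi'$ is integrable and takes both signs, and $e^t\psi(t)$ is increasing.

The \emph{pair block} with density $\kappa$ has queries $q\in\R$ distributed with density $\kappa(q)$. The owner $a$ has value $1$ and the rival $j$ has value $e^{-q}$. With $y=u_a-u_j$,
\[
V_a=\int G(q+y)\kappa(q)\,dq,\qquad P_a=e^{u_a}\!\int\psi(q+y)\kappa(q)\,dq,\qquad P_j=e^{u_j}\!\int\psi(-q-y)e^{-q}\kappa(q)\,dq .
\]
Below, convergence of functions means $C^1$ convergence on compact sets.

\begin{lemma}\label{lem:blocks}
There are three sequences of pair blocks, indexed by $m$, with the following properties.
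\begin{enumerate}
\item \emph{Flat blocks.} We have $P_a\le e^{u_a}$, $P_a\to e^{u_a}$, and $V_a(y)-V_a(0)\to y$.
\item \emph{Anchor blocks.} We have $P_a=e^{u_a}f_m(y)$ and $P_j=e^{u_j}f_m(-y)$, where $f_m\le\Delta$, $f_m\to f>0$, and $e^yf(y)\to\infty$ as $y\to\infty$. For some $\beta,\beta'>0$, the system $e^{u_a}f(y)=\beta$, $e^{u_j}f(-y)=\beta'$ has exactly one solution, and its Jacobian there is invertible.
\item \emph{One-way blocks.} We have $P_a=e^{u_a}\phi_m(y)\le\frac14\max\{e^{u_a},e^{u_j}\}$ and $\phi_m\to\phi>0$. Either $\phi$ is constant or $\phi'(0)\ne0$. Moreover $P_j=e^{u_j}\chi_m(y)$, where $\chi_m$ and $\chi_m'$ tend to $0$ uniformly on every half-line $[-Y,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $\kappa=1/\Delta$ on $[-m,m]$ and $\kappa=0$ elsewhere. Then $e^{-u_a}P_a=\Delta^{-1}\int_{y-m}^{y+m}\psi$ and $V_a'(y)=(G(y+m)-G(y-m))/\Delta$. The claims follow.

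(2) Take $\kappa(q)=\min\{1,e^q\}$ on $[-m,m]$ and $\kappa=0$ elsewhere. The two spends have the stated form because $e^q\kappa(-q)=\kappa(q)$. Since $\psi$ and $\psi'$ are integrable, $f_m$ converges to
\[
f(y)=\int\psi(q)\min\{1,e^{q-y}\}\,dq .
\]
This function is non-increasing and at most $\Delta$. Also, $e^yf(y)$ increases to $\int e^q\psi(q)\,dq=\infty$.

The logarithm of the ratio of the two limiting spends is $H(y)=\log(e^yf(y))-\log f(-y)$. It is odd and tends to $\infty$ as $y\to\infty$. At a point $y\ge0$ with $H'(y)\le0$, we have $|H'(y)|\le\frac d{dy}\log f(-y)$. So the image of all such points under $H$ has measure at most $\log(\Delta/f(0))<\infty$. Choose $h>\sup_{y\le0}H(y)$ outside this image. Every solution of $H=h$ has $H'>0$, so there is exactly one. Take $\beta=e^h$ and $\beta'=1$. The system is equivalent to $H(y)=h$ and $u_j=-\log f(-y)$, which proves the claim.

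(3) Let $K(q)=\cosh^{-2}q$, so that $|K'|\le2K$ and $|K''|\le4K$. Define
\[
\Psi(L)=\int\psi(q+L)K(q)\,dq,\qquad X(L)=\int\psi(-q-L)e^{-q}K(q)\,dq .
\]
Both are positive and tend to $0$ as $L\to\infty$. Moving the derivatives onto the kernels gives $|\Psi'|\le2\Psi$, $|\Psi''|\le4\Psi$ and $|X'|\le3X$. Also, $e^L\Psi(L)$ is increasing.

Choose $L_m\to\infty$ with $\Psi(L_m)=\max_{L\ge L_m}\Psi(L)$. Then
\[
\Psi(L_m+y)/\Psi(L_m)\le\max\{1,e^{-y}\}\qquad\text{for all }y .
\]
By the Arzel\`a--Ascoli theorem, along a subsequence these ratios converge to a positive function. If the limit is constant, put $y_0=0$. Otherwise let $y_0$ be a point where its derivative is nonzero. Take
\[
\kappa(q)=\frac{K(q-L_m-y_0)}{4e^{|y_0|}\Psi(L_m)} .
\]
The claims about $P_a$ follow. For the rival,
\[
\chi_m(y)=\frac{e^{-y_0}X(L_m+y_0+y)}{4e^{|y_0|}\,e^{L_m}\Psi(L_m)},
\]
and the denominator is bounded away from zero.
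\end{proof}

In a one-way block, the rival's multiplier can affect the owner while the rival spends almost nothing. This lets a very small advertiser act on a large one.

\subsection*{Step 3: The limiting market}

We first describe a system of equations in which each advertiser counts only the blocks it owns, and each sequence of blocks is replaced by its limit. For now, all advertisers have budgets, except that the amplifiers have targets in the tCPA setting. Advertiser~1 is the manipulator, and $\tau\ge0$ measures its misreport.

\paragraph{Anchors.} Two advertisers $A,A'$ jointly own an anchor block and have budgets $\beta,\beta'$. Their equations have a unique solution, which does not depend on $\tau$.

\paragraph{Followers.} A \emph{follower of $j$} is an advertiser $a$ that owns a flat block against $A$, and a unit measure of queries with $v_a=1$ and $v_j=e^{-t}$. Here $t$ is a parameter. Its budget is $1+\psi(t)\le2$, so its equation is
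\[
e^{u_a}\bigl(1+\psi(t+u_a-u_j)\bigr)=1+\psi(t).
\]
At $u_j=0$ the solution is $u_a=0$, and $du_a/du_j=\psi'(t)/(1+G'(t))$. We can give this derivative either sign. Layer $0$ consists of $2\ell$ followers of advertiser~1. Of these, $\ell$ \emph{high} ones share a positive derivative, and $\ell$ \emph{low} ones share a negative derivative.

\paragraph{Amplifiers.} An \emph{amplifier} owns a copy of the block of Lemma~\ref{lem:amp}, and its budget or target is $C_a(0)$. If its rivals are at $0$, then so is the amplifier, and
\[
du_a=\sum_{j=1}^\ell c_j\,du_j,\qquad c_j=-\frac{\partial_jC_a(0)}{\partial_aC_a(0)},\qquad \rho:=\sum_j|c_j|>1 .
\]
Each of the layers $1,\dots,D$ has $\ell$ high and $\ell$ low amplifiers. The $j$th rival of a high amplifier is the $j$th high member of the previous layer if $c_j\ge0$, and the $j$th low member otherwise. A low amplifier makes the opposite choices.

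Call $du_a/du_1$ at $u_1=0$ the \emph{gain} of $a$. The difference between the high gain and the low gain is multiplied by $\rho$ in each layer. So some member of layer $D$ has a gain as large in absolute value as we like. Add a follower $\sen$ of that member, called the \emph{sender}. By choosing $D$ and the sender's parameter, we can make its gain $\gamma$ arbitrarily large and of either sign.

\paragraph{The receiver and the manipulator.} The \emph{receiver} $\rec$ owns a flat block against $A$ and a one-way block against $\sen$. Its spend is $e^{u_\rec}(1+\phi(u_\rec-u_\sen))$. There are two cases.

If $\phi$ is constant, the receiver is advertiser~1 itself, and it reports the budget $(1+\phi)e^{-\tau}$. Its equation gives $u_1=-\tau$. By \eqref{eq:myerson}, its value in the one-way block has derivative $\phi_m+\phi_m'\to\phi$ in $y$. So, up to an additive constant, its limiting value is
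\[
U=(u_1-u_A)+\phi\cdot(u_1-u_\sen),\qquad\text{with}\qquad\frac{dU}{du_1}=1+\phi-\phi\gamma .
\]

If $\phi'(0)\ne0$, the receiver is a new advertiser with budget $1+\phi(0)$. Advertiser~1 owns only a flat block against $\rec$, and reports the budget $e^{-\tau}$. Again $u_1=-\tau$, and now
\[
U=u_1-u_\rec,\qquad\text{with}\qquad\frac{dU}{du_1}=1-\frac{\phi'(0)\,\gamma}{1+\phi(0)+\phi'(0)} .
\]
The denominator is positive, because $\phi+\phi'\ge0$ by the monotonicity of spend.

In both cases, choose $\gamma$ so that $dU/du_1<0$ at $\tau=0$.

\paragraph{Solving the system.} Write the equations as $F=0$, where $F_a$ is the limit of $P_a-B_a-T_aV_a$ over the blocks of $a$. The system is triangular in the following order: the anchors, advertiser~1, the layers, the sender, and the receiver if it is a new advertiser.

After the anchors, each equation has at most one solution in its own variable, and has a positive derivative there. For an amplifier with target $T$, this holds because $F_a<0$ when $e^{u_a}\le T$, and $\partial_aF_a=(e^{u_a}-T)\partial_aV_a$. For the other advertisers, $\partial_aF_a>0$ everywhere.

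At $\tau=0$ there is a solution in which all advertisers other than the anchors are at $0$. By the implicit function theorem, for small $\tau$ the system has exactly one solution $u^*(\tau)$, with invertible Jacobian. Fix a small $\tau_0>0$ such that
\begin{equation}\label{eq:gain}
U(u^*(\tau_0))>U(u^*(0)),
\end{equation}
and such that the receiver's budget is still at least $1$ at $\tau=\tau_0$.

\subsection*{Step 4: Actual markets}

For each $m$, we build a market using the $m$th flat and anchor blocks. We multiply the budget of each advertiser $a$, and the measure of the blocks it owns, by a weight $w_a$. Both anchors have weight $1$.

List the advertisers in this order: the anchors, the receiver, advertiser~1 if it is not the receiver, the layers, and the sender. Apart from the anchor block and the one-way block, the rivals in every block come before its owner. We make three choices in turn.
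\begin{enumerate}
\item Let the weights decrease quickly along the list. Consider the blocks in which $a$ is a rival, other than the two just mentioned. We can ensure that they contribute at most $1/m$ to $V_a/w_a$ and to $e^{-u_a}P_a/w_a$ everywhere. We can also ensure that the first derivatives of these contributions are at most $1/m$ on $[-m,m]^n$.
\item Choose the one-way block with an index $i\ge m$ so large that $(w_\rec/w_\sen)(\chi_i+|\chi_i'|)\le1/m$ on $[-m,\infty)$.
\item In the tCPA setting, replace each budget $B_a$ by a target $\delta$ and uncontested queries of total value $B_a/\delta$. Advertiser~1 reports the target $\delta e^{-\tau}$. This subtracts from $P_a-B_a$ at most $\delta$ times the contested value of $a$. Choose $\delta$ so small that this term, divided by $w_a$, is at most $1/m$ everywhere and has first derivatives at most $1/m$ on $[-m,m]^n$.
\end{enumerate}
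The market does not depend on $\tau$. It is regular, and each $V_a$ is strictly increasing in $u_a$. By Lemma~\ref{lem:tight}, its equilibria are exactly the zeros of the map $F^m$ with coordinates
\[
F^m_a=(P_a-B_a-T_aV_a)/w_a .
\]
By construction, $F^m\to F$. Write $F^m_a=O^m_a+E^m_a$, where $O^m_a$ is the expression of Step~3 before taking limits. For some $\eta_m\to0$, the error satisfies
\begin{equation}\label{eq:err}
-\eta_m\le E_a^m(u)\le\eta_me^{u_a}\qquad\text{for all }u .
\end{equation}
The one exception is the upper bound for the sender, which requires $u_\rec-u_\sen\ge-m$.

\begin{lemma}\label{lem:conv}
Fix $\tau\in\{0,\tau_0\}$. Any sequence $u^m$ with $F^m(u^m)=0$ and $m\to\infty$ converges to $u^*(\tau)$.
\end{lemma}

\begin{proof}
We first bound the coordinates, and then pass to the limit.

\emph{The anchors.} Since $f_m\le\Delta$, \eqref{eq:err} bounds $u_A$ and $u_{A'}$ from below. Put $y=u_A-u_{A'}$. The equation of $A$ gives $e^{u_{A'}}\,e^yf_m(y)\le\beta+\eta_m$. The function $e^yf_m(y)$ is non-decreasing, and its limit is unbounded, so $y$ is bounded above. By symmetry, $y$ is bounded below. Then $f_m(\pm y)$ is bounded away from zero, so both anchors are bounded.

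\emph{Owners of flat blocks.} Suppose $a$ owns a flat block against a rival whose coordinate is bounded. Its spend there is non-decreasing in $u_a$ and converges to $e^{u_a}$. So $\limsup e^{u_a}$ is at most its unweighted budget. This bounds the followers and the receiver from above, and gives $\limsup e^{u_\sen}\le2$.

\emph{The receiver.} Its equation gives
\[
1\le(1+\eta_m)e^{u_\rec}+\tfrac14\max\{e^{u_\rec},e^{u_\sen}\}.
\]
Hence $e^{u_\rec}\ge1/4$ for large $m$. So the receiver is bounded, and \eqref{eq:err} holds for the sender too. If advertiser~1 is not the receiver, the previous paragraph now bounds it from above.

\emph{Lower bounds.} An amplifier with target $T$ has $e^{u_a}\ge T$, because $TV_a=P_a\le e^{u_a}V_a$. Every other remaining advertiser spends at most a constant times $e^{u_a}$ in its own unweighted blocks. So \eqref{eq:err} bounds it from below.

\emph{The limit.} All coordinates are now bounded, except possibly those of the amplifiers from above. We proceed in the triangular order. If a coordinate is bounded and the earlier ones converge, then each of its limit points solves its limiting equation. So it converges to the corresponding coordinate of $u^*(\tau)$.

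It remains to bound an amplifier $a$ whose rivals converge. Here $O_a^m=F_a$. This function is increasing for $u_a\ge u_a^*$, and is positive at $u_a^*+1$ when the rivals are near their limits. By the lower bound in \eqref{eq:err}, $u_a^m\le u_a^*+1$ for large $m$.
\end{proof}

We can now finish the proof. The Jacobian of $F$ at $u^*(\tau)$ is invertible, and $F^m\to F$ in $C^1$ near that point. So for large $m$, the map $F^m$ has exactly one zero in a fixed small ball around $u^*(\tau)$. By Lemma~\ref{lem:conv}, it has no other zero. Thus the equilibrium is unique both for the true report, $\tau=0$, and for the lower report, $\tau=\tau_0$.

The difference between the two equilibrium values of advertiser~1, divided by $w_1$, converges to $U(u^*(\tau_0))-U(u^*(0))$. This is positive by \eqref{eq:gain}. The lower report respects the true constraint, so it is strictly profitable. The $\sigma$-noisy version of this market, under the original auction, proves Theorem~\ref{thm:main}(a). \qed

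\section{How Much Randomization Is Needed?}\label{sec:root}

We now apply the characterization. The first result is a corrected form of Theorem~5.8 of \citet{AMP}, with the best constant for budgets. Recall that $g(r)$ is the probability that a bid $r$ wins against a bid $1$.

\begin{theorem}\label{thm:38}
Let an auction satisfy Assumption~\ref{ass}. If
\[
g(r)>1-\frac3{8\sqrt r}\qquad\text{for some }r>1,
\]
then it is manipulable in both settings. Conversely, there is an auction satisfying Assumption~\ref{ass} that always allocates, has $g(r)=1-3/(8\sqrt r)$ for all $r>1$, and is AIC in every regular market in the budget setting.
\end{theorem}

In particular, an auction is manipulable if a large enough ratio between two bids makes the higher one win surely. This includes the randomized auction of \citet{Mehta}.

\begin{proof}
Suppose the auction is not manipulable in one of the settings. By Theorem~\ref{thm:main}(a), it is dominant in that setting. The rule for two bids is competitive, so the proof of Lemma~\ref{lem:agg} shows that the defining inequality holds at all two-bid profiles. In the tCPA setting, \eqref{eq:cd} with $b^1=b^2$ and $d^1=d^2$ implies \eqref{eq:pd}, because $x_a(e^db)\ge x_a(b)$. So \eqref{eq:pd} holds for two bids in either setting.

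Let $\pi(t)=p_1(t,1)$. Take $t'>t$ and apply \eqref{eq:pd} with $d=(\log(t'/t)-s,\,-s)$. Letting $s\uparrow\frac12\log(t'/t)$ shows that $\pi(t)/\sqrt t$ is non-decreasing.

Fix $r>1$, and put $\lambda=\pi(r)/\sqrt r$ and $S(t)=\int_0^tg=tg(t)-\pi(t)$. The function
\[
\Lambda(t)=\frac{S(t)}t+\frac{2\lambda}{\sqrt t}
\]
is locally absolutely continuous, with derivative $(\pi(t)-\lambda\sqrt t)/t^2$. So it is minimized at $r$, where $\Lambda(r)=g(r)+\lambda/\sqrt r$. Letting $t\to\infty$ gives $\Lambda(r)\le1$. Integration by parts gives
\[
\int_1^\infty\frac{S(t)}{t^3}\,dt=\frac12\int_1^\infty\frac{g(t)+g(1/t)}{t^2}\,dt\le\frac12 .
\]
Therefore $\Lambda(r)\le\int_1^\infty\Lambda(t)t^{-2}\,dt\le\frac12+\frac43\lambda$. Together,
\[
g(r)\le\min\Bigl\{1,\ \frac12+\frac43\lambda\Bigr\}-\frac\lambda{\sqrt r}.
\]
As a function of $\lambda$, the right side is largest at $\lambda=3/8$. This proves the first claim.

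For the converse, let $g(r)=\frac38\sqrt r$ for $r<1$, $g(1)=\frac12$, and $g(r)=1-3/(8\sqrt r)$ for $r>1$. With $k\ge2$ bids, choose a uniformly random pair of bidders and apply this rule. The auction is competitive, and its payments are
\[
p_a(b)=\binom k2^{-1}\sum_{j\ne a}\sqrt{b_ab_j}\;\omega(b_a/b_j),\qquad
\omega(r)=\begin{cases}r/8&r<1,\\1/4&r=1,\\3/8&r>1.\end{cases}
\]
Since $\omega$ is non-decreasing, no term falls under a move with $d_a=\|d\|_\infty$. So the auction is payment-dominant. By Theorem~\ref{thm:main}(b), it suffices to prove that the equilibrium is unique.

Suppose $u$ and $u+d$ are equilibria for the same budgets, with $d_a=\|d\|_\infty>0$. Every term of $p_a$ is then unchanged on almost every query. Let $j$ be a rival that shares a set of queries of positive measure with $a$. We must have $d_j=-d_a$, and $b_a>b_j$ at $u$ on almost all of these queries. The same argument for $j$, with the two equilibria exchanged, gives $b_j>b_a$ at $u+d$ on almost all of them. This is impossible, because the move increases $b_a/b_j$.
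\end{proof}

The next result shows that the exponent $1/2$ is the right one for tCPA as well.

\begin{theorem}\label{thm:power}
For $\alpha>0$, consider the truthful auction with $x_a(b)=b_a^\alpha/\sum_jb_j^\alpha$. If $\alpha\le1/2$, then in both settings every regular market has a unique equilibrium and the auction is AIC. If $\alpha>1/2$, it is manipulable in both settings.
\end{theorem}

\begin{proof}
If $\alpha>1/2$, then $1-g(r)<r^{-\alpha}$, and Theorem~\ref{thm:38} applies for large $r$.

Let $\alpha\le1/2$. On a contested query, put $t=\log b_a-\alpha^{-1}\log\sum_{j\ne a}b_j^\alpha$. Then $x_a=G(t)$ and $p_a=b_a\psi(t)$, where
\[
G(t)=\frac1{1+e^{-\alpha t}},\qquad\psi(t)=\int_0^\infty e^{-s}G'(t-s)\,ds,\qquad\psi+\psi'=G' .
\]
The auction is competitive and analytic. We show that it is CPA-dominant. As in the previous proof, this implies that it is payment-dominant, and Theorem~\ref{thm:main}(b) then applies in both settings.

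The ratio $G''/G'=\alpha(1-2G)$ is decreasing, so $\psi'\ge\alpha(1-2G)\psi$. With $\theta=\psi/G\in(0,1)$, this gives
\begin{equation}\label{eq:half}
(1-\theta)\frac{G'}\psi=1+\frac{\psi'}\psi-\frac{G'}G\ge1-\alpha G\ge\frac12 .
\end{equation}

Take two queries, at least one of them contested, since otherwise \eqref{eq:cd} is trivial. Move the log-bids along a direction led by $a$, with $\log b_a$ rising at unit speed. On each contested query, $t$ changes at some speed $\nu\in[0,2]$. At the current bids, put $\bar\theta=\sum p_a/\sum b_ax_a\in(0,1)$. The derivative of the average cost has the sign of the following sum over the contested queries, which we bound by \eqref{eq:half}:
\[
\sum b_a\bigl[(1-\nu)\psi+(1-\bar\theta)\nu G'\bigr]\ \ge\ \sum p_a\Bigl[1-\nu+\frac\nu2\cdot\frac{1-\bar\theta}{1-\theta}\Bigr].
\]
The last bracket is affine in $\nu$. It equals $1$ at $\nu=0$ and $(\theta-\bar\theta)/(1-\theta)$ at $\nu=2$. Both values are at least
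\[
\frac{\bar\theta}{1-\bar\theta}\Bigl(1-\frac{\bar\theta}\theta\Bigr).
\]
Indeed, this expression is at most $\bar\theta$, and the value at $\nu=2$ exceeds it by $(\theta-\bar\theta)^2/\bigl(\theta(1-\theta)(1-\bar\theta)\bigr)$. Since $p_a/\theta=b_ax_a$, the sum is at least $\frac{\bar\theta}{1-\bar\theta}\sum(p_a-\bar\theta b_ax_a)$, again over the contested queries. This is non-negative by the definition of $\bar\theta$, because uncontested queries are free.
\end{proof}

\begin{remark}
For these auctions, a market is regular as soon as each advertiser shares a set of queries of positive measure with some rival. An advertiser that does not is unaffected by any report and affects nobody. So for $\alpha\le1/2$ the auction is AIC in every market, although it satisfies all the hypotheses of Theorem~5.8 of \citet{AMP}. The proof given there integrates an inequality between two logarithmic derivatives and omits the constant of integration.
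\end{remark}

\end{document}
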